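\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{algorithm}[theorem]{Algorithm}{\bfseries}{}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\na}{\mathrm{na}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\RM}{\operatorname{RM}}
\newcommand{\ket}[1]{|#1\rangle}

\title{The Classical Cost of a Fixed Number of Quantum Queries Under an Arbitrary Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that the quantum speedup allowed by a permutation group $G$ is governed by $\Gamma_q$, the largest $\gamma_2$ norm of a $G$-invariant sign matrix whose rows and columns are $q$-tuples of positions. Every $G$-invariant problem solvable with $q$ quantum queries can be solved with $O(q\Gamma_q^{4q+10})$ non-adaptive classical queries, while some $G$-invariant problem solvable with $2q$ quantum queries needs $\Omega(\Gamma_q^{1/(2q)})$ adaptive classical queries. This answers the finite-budget classification question of Amidi (\cite{amidi}) up to a polynomial in the cost and a factor of two in the budget. For one query, the factor of two disappears.

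We then determine exactly which families of groups rule out unbounded speedups. They are the \emph{stable} families, in which invariant relations contain no large half-graphs.
\end{abstract}

\section{Introduction}

We study quantum and classical query algorithms for problems with symmetry. The input is a string $x\in\Sigma^V$, where $V$ is a finite set of positions and $\Sigma$ is a finite alphabet, and a query to $i\in V$ returns $x_i$. A \emph{problem} is a function $f:D\to\{0,1\}$ defined on a promise $D\subseteq\Sigma^V$. We write $Q(f)$, $R(f)$ and $R^{\na}(f)$ for its quantum, randomized and non-adaptive randomized query complexities, all with error $1/3$.

Let $G$ be a group of permutations of $V$, and let $(x\circ g)_i=x_{gi}$. The problem $f$ is \emph{$G$-invariant} if $x\circ g\in D$ and $f(x\circ g)=f(x)$ for all $x\in D$ and $g\in G$. Testing a property of dense graphs is an example, with $V$ the set of vertex pairs and $G$ the group of vertex relabelings.

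\subsection{Symmetry, Speedups, and Query Budgets}

Symmetry limits quantum speedups. Aaronson and Ambainis (\cite{need}) proved that $R$ is polynomial in $Q$ for problems invariant under all permutations of the positions and of the alphabet. Chailloux (\cite{chailloux}) obtained $R=O(Q^3)$ from the positions alone. Polynomial bounds for graph and hypergraph properties were proved in \cite{podder,symmetries}, and the optimal exponents were found in \cite{huang}.

For more general groups, the work so far asks whether the relationship is polynomial. This was decided for primitive groups in \cite{symmetries}. Recently, Amidi (\cite{amidi}) decided it for every family of groups, and determined the optimal exponent whenever there is one.

These results do not say how large the speedup is when it is not polynomial. To measure it, define the \emph{classical cost at budget $q$} by
\[
R_G(q)=\max\{R(f): f\text{ is $G$-invariant and }Q(f)\le q\},
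\]
where $f$ ranges over all finite alphabets, and define $R^{\na}_G(q)$ likewise. This cost is sensitive to the action. In \cite{amidi}, one group is given two actions which agree on the parameter used there to determine the exponent. The first has $R_G(q)=O(2^{4q})$, independently of $|V|$, whereas in the second, one quantum query can be worth about $\sqrt{|V|}$ classical queries. That paper leaves open the \emph{finite-budget classification}, which is the problem of characterizing $R_G(q)$ from the action alone.

We give such a characterization in terms of a norm familiar from communication complexity. For a real matrix $A$, the \emph{factorization norm} $\gamma_2(A)$ is the least $\gamma$ such that $A_{ab}=\langle u_a,v_b\rangle$ for some vectors of squared length at most $\gamma$. A matrix indexed by tuples of positions is \emph{invariant} if $A_{ga,gb}=A_{ab}$ for all $g\in G$. Let
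\[
\Gamma_k(G)=\max\bigl\{\gamma_2(A): A\in\{\pm1\}^{V^k\times V^k}\text{ is invariant}\bigr\}.
\]

\begin{theorem}[Main Theorem]\label{thm:main}
There are absolute constants $c,C>0$ such that, for every finite permutation group $G$ and every $q\ge1$,
\[
R_G(q)\le R^{\na}_G(q)\le Cq\,\Gamma_q(G)^{4q+10}
\qquad\text{and}\qquad
R_G(2q)\ge c\,\Gamma_q(G)^{1/(2q)}.
\]
Moreover, $R_G(1)\ge c\,\Gamma_1(G)^{1/2}$.
\end{theorem}

Thus the cost of one quantum query is polynomially equivalent to $\Gamma_1$. For every fixed $q$, the parameter $\Gamma_q$ lies between $R_G(q)$ and $R_G(2q)$, up to polynomials that do not depend on the group. The degrees of these polynomials do depend on $q$, so the theorem complements the sharp exponents of \cite{huang,amidi} and does not recover them.

Two criteria follow at once. A sequence of groups allows a separation of $O(1)$ quantum queries from $|V|^{\Omega(1)}$ classical queries if and only if $\Gamma_k=|V|^{\Omega(1)}$ for some fixed $k$. A family satisfies $R\le2^{\mathrm{poly}(Q)}$ for all its invariant problems if and only if it satisfies $\Gamma_k\le2^{\mathrm{poly}(k)}$.

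\subsection{Half-Graphs and Stable Families}

The most basic question about a family of groups is whether $R$ is bounded by any function of $Q$. In the language of property testing, it asks whether the symmetry alone guarantees that a constant-query quantum tester can be replaced by a constant-query classical one. Here the answer is combinatorial.

A relation $E\subseteq V^k\times V^k$ contains a \emph{half-graph of height $h$} if there are tuples $a_1,\ldots,a_h,b_1,\ldots,b_h$ such that $(a_i,b_j)\in E$ exactly when $i\le j$. Following model theory, we call a family $\mathcal G$ of finite permutation groups \emph{stable} if for every $k$ there is an $h$ such that no $G\in\mathcal G$ preserves a relation on $k$-tuples containing a half-graph of height $h$.

\begin{theorem}[Bounded Speedups]\label{thm:stable}
For any family $\mathcal G$ of finite permutation groups, the following are equivalent.
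\begin{enumerate}
\item $\sup_{G\in\mathcal G}R_G(q)<\infty$ for every $q$.
\item $\sup_{G\in\mathcal G}R^{\na}_G(q)<\infty$ for every $q$.
\item $\sup_{G\in\mathcal G}\Gamma_k(G)<\infty$ for every $k$.
\item $\mathcal G$ is stable.
\end{enumerate}
\end{theorem}

For example, the groups $\mathrm{GL}_n(\mathbb F_2)$ acting on vectors form a stable family. If they act on vectors and linear forms together, then the Hadamard matrix becomes invariant and stability is lost. This is the difference between the two actions in \cite{amidi}.

Theorem \ref{thm:main} uses no structure theory of groups. The implication from 4 to 3 in Theorem \ref{thm:stable} relies on the work of Cherlin and Hrushovski (\cite{few-types}), and hence on the classification of finite simple groups. For automorphism groups of infinite structures, the analogous connection between stability and Hilbert space representations is due to Ben Yaacov, Ibarluc\'ia and Tsankov (\cite{eberlein}).

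\subsection{Organization of the Paper}

Section \ref{sec:basics} fixes the query model and collects facts about $\gamma_2$. Sections \ref{sec:upper} and \ref{sec:lower} prove the upper and lower bounds of Theorem \ref{thm:main}. Section \ref{sec:stable} proves Theorem \ref{thm:stable} and works out two examples. Proofs omitted from these sections appear in the appendix.

\section{Notation and Basics}\label{sec:basics}

The group $G$ acts on tuples coordinatewise, and for $a\in V^k$ we let $x_a=(x_{a_1},\ldots,x_{a_k})$. When the group and the budget are understood, we write $\Gamma$ for $\Gamma_q(G)$. Note that $\Gamma\ge1$.

Letters are written as bit strings, and a quantum query maps $\ket{i}\ket{r}$ to $\ket{i}\ket{r\oplus x_i}$. We write this operator as
\[
O_x=\sum_{i\in V}P_iW(x_i),
\]
where $P_i$ projects onto address $i$ and the unitary $W(\sigma)$ acts on the other registers. Our upper bound holds for any choice of these unitaries, so it also covers controlled queries. A $q$-query algorithm prepares the state $\phi_x=O_xU_{q-1}O_x\cdots U_1O_x\psi$ and accepts with probability $p(x)=\langle\phi_x,\Pi\phi_x\rangle$. Here $\psi$ is a unit vector, the $U_j$ are unitary, and $0\preceq\Pi\preceq I$.

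For real matrices, $\|M\|$ is the operator norm, $\|M\|_{\tr}$ is the trace norm, $A\circ M$ is the entrywise product, and $|M|$ is the entrywise absolute value. The function $\gamma_2$ is a norm, does not increase on passing to a submatrix, and satisfies $\gamma_2(A\circ B)\le\gamma_2(A)\gamma_2(B)$. We use its standard dual descriptions (see \cite{lss}),
\begin{equation}\label{eq:dual}
\gamma_2(A)=\max_{\|M\|\le1}\|A\circ M\|=\max_{\|\alpha\|=\|\beta\|=1}\|A\circ\alpha\beta^{\mathsf T}\|_{\tr}.
\end{equation}

The parameter $\Gamma$ enters the upper bound in two ways. First, it limits the amount of cancellation in an invariant matrix.

\begin{lemma}\label{lem:absolute}
Let $1\le j,k\le q$, and let $M\in\mathbb R^{V^j\times V^k}$ be invariant. Then $\|\,|M|\,\|\le\Gamma\|M\|$.
\end{lemma}
\begin{proof}
Embed $V^j$ and $V^k$ in $V^q$ by repeating the last entry, and extend $M$ by zeros. The result is invariant. Let $A_{ab}=1$ if $M_{ab}\ge0$, and $A_{ab}=-1$ otherwise. Then $A$ is invariant and $|M|=A\circ M$, so (\ref{eq:dual}) applies.\qed
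\end{proof}

Second, it limits the number of orbits.

\begin{lemma}\label{lem:orbits}
$G$ has $O(\Gamma^6)$ orbits on $V^q\times V^q$, with an absolute implied constant.
\end{lemma}
Appendix \ref{app:orbits} contains the proof.

\section{Non-Adaptively Simulating a Quantum Algorithm}\label{sec:upper}

Fix an invariant problem $f$ and a $q$-query quantum algorithm for it. As in the canonical testers of Goldreich and Trevisan (\cite{canonical}), the first step is to relabel the input at random. The resulting acceptance probability $\bar p(x)=\E_g p(x\circ g)$ is still at least $2/3$ when $f(x)=1$ and at most $1/3$ when $f(x)=0$. We express $\bar p(x)$ as a sum of averages, one for each orbit, and estimate this sum by sampling.

Regard the state space $H$ as a real Hilbert space, by taking the real part of its inner product. This changes neither norms nor $p(x)$. For $a\in V^q$ and $\sigma\in\Sigma^q$, let
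\[
\psi_a(\sigma)=P_{a_q}W(\sigma_q)U_{q-1}\cdots U_1P_{a_1}W(\sigma_1)\psi,
\]
so that $\phi_x=\sum_a\psi_a(x_a)$. For each orbit $\mathcal O$ of $G$ on $V^q\times V^q$, define
\[
F_{\mathcal O}(\sigma,\tau)=\sum_{(a,b)\in\mathcal O}\langle\psi_a(\sigma),\Pi\psi_b(\tau)\rangle .
\]
If $(a,b)\in\mathcal O$ and $g$ is uniform, then $(ga,gb)$ is uniform in $\mathcal O$. Hence
\begin{equation}\label{eq:average}
\bar p(x)=\sum_{a,b}\E_g\langle\psi_a(x_{ga}),\Pi\psi_b(x_{gb})\rangle
=\sum_{\mathcal O}\ \E_{(a,b)\in\mathcal O}F_{\mathcal O}(x_a,x_b).
\end{equation}

\begin{algorithm}\label{alg:simulate}
\textsc{OrbitSampler}$_{G,q}(x)$
\begin{enumerate}
\item Let $t$ be the number of orbits on $V^q\times V^q$, and let $s=\lceil108\,t^2\Gamma^{4q-2}\rceil$.
\item Independently $s$ times, choose a uniform orbit $\mathcal O$ and a uniform pair $(a,b)\in\mathcal O$.
\item Query all positions in the chosen pairs. For each pair, compute $tF_{\mathcal O}(x_a,x_b)$.
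\item \textsc{Accept} if the mean of these $s$ values exceeds $1/2$. Otherwise, \textsc{Reject}.
\end{enumerate}
\end{algorithm}

Algorithm \ref{alg:simulate} is non-adaptive, and by Lemma \ref{lem:orbits} it makes at most $2qs=O(q\Gamma^{4q+10})$ queries. By (\ref{eq:average}), each of its $s$ values has expectation $\bar p(x)$. The danger is that the terms of (\ref{eq:average}) are large and nearly cancel, which is what happens for Forrelation (\cite{forrelation}). The next lemma bounds them.

\begin{lemma}\label{lem:paths}
For all $\sigma,\tau\in\Sigma^q$, we have $\sum_{\mathcal O}|F_{\mathcal O}(\sigma,\tau)|\le\Gamma^{2q-1}$.
\end{lemma}

Given the lemma, each value has magnitude at most $t\Gamma^{2q-1}$. By Chebyshev's inequality, the mean differs from $\bar p(x)$ by $1/6$ or more with probability at most $36t^2\Gamma^{4q-2}/s\le1/3$. This proves the upper bound in Theorem \ref{thm:main}.

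\subsection{Proof of Lemma \ref{lem:paths}}

A sum over computation paths is small if each step $M$ has small $\|\,|M|\,\|$, an observation used for classical simulation by Stahlke (\cite{stahlke}). Our algorithm has an arbitrary workspace, so Lemma \ref{lem:absolute} does not apply to its steps directly. We show that, once the algorithm is symmetrized, its state after $j$ queries can be written in coordinates indexed by $V^j$. In these coordinates every step is an invariant matrix.

Let $H'$ be the space of functions $\xi:G\to H$, with inner product $\E_g\langle\xi(g),\eta(g)\rangle$. The group acts orthogonally on $H'$ by $(\rho(h)\xi)(g)=\xi(gh)$. Operators on $H$ act pointwise on $H'$ and commute with $\rho$. Define also $(P'_i\xi)(g)=P_{gi}\xi(g)$. These are mutually orthogonal projections, and $\rho(h)P'_i=P'_{hi}\rho(h)$.

Fix $\sigma$ and $\tau$. Let $S_1=W(\sigma_1)$, and let $S_j=W(\sigma_j)U_{j-1}$ for $j\ge2$. Starting from the constant function $\xi_\emptyset=\psi$, define
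\[
\xi_{(a,i)}=P'_iS_j\xi_a\qquad(a\in V^{j-1},\ i\in V).
\]
Then $\rho(h)\xi_a=\xi_{ha}$, and $\xi_a(g)=\psi_{ga}(\sigma)$ for $a\in V^q$. Define $\eta_b$ in the same way from $\tau$. For $(a,b)\in\mathcal O$ we have $\langle\xi_a,\Pi\eta_b\rangle=F_{\mathcal O}(\sigma,\tau)/|\mathcal O|$. Therefore
\begin{equation}\label{eq:sum}
\sum_{\mathcal O}|F_{\mathcal O}(\sigma,\tau)|=\sum_{a,b\in V^q}|\langle\xi_a,\Pi\eta_b\rangle|.
\end{equation}

We now choose the coordinates. For $1\le j\le q$, let $T_j:\mathbb R^{V^j}\to H'$ send the basis vector $e_a$ to $\xi_a$. Let $D_i$ be the coordinate projection onto the tuples with last entry $i$. Then $T_j$ commutes with the action of $G$, and $T_jD_i=P'_iT_j$. Taking adjoints shows that $T_j^*T_j$ commutes with $G$ and with every $D_i$. So the partial isometry
\[
J_j=T_j(T_j^*T_j)^{-1/2}
\]
also commutes with $G$ and satisfies $J_jD_i=P'_iJ_j$. (The inverse square root is taken to be zero on the kernel.) Furthermore, $J_jJ_j^*$ is the projection onto the range of $T_j$.

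For $a\in V^j$, let $v_a=J_j^*\xi_a$, so that $\xi_a=J_jv_a$. For $j=1$ we get $v_i=D_iv$, where $v=J_1^*S_1\psi$ has length at most $1$. For $j\ge2$ we get
\[
v_{(a,i)}=D_iM_jv_a,\qquad\text{where }M_j=J_j^*S_jJ_{j-1}.
\]
The matrix $M_j$ is invariant and has norm at most $1$. Since $\sum_i|D_iu|=|u|$ for every vector $u$, we have, entry by entry,
\[
\sum_{a\in V^j}|v_a|=\sum_{a\in V^{j-1}}|M_jv_a|\le|M_j|\sum_{a\in V^{j-1}}|v_a|.
\]
By Lemma \ref{lem:absolute} and induction, the vector $\sum_{a\in V^q}|v_a|$ has length at most $\Gamma^{q-1}$.

The same construction for $\tau$ gives $\eta_b=J'_qw_b$, where $\sum_b|w_b|$ has length at most $\Gamma^{q-1}$. Finally, $M=J_q^*\Pi J'_q$ is invariant and has norm at most $1$. The right side of (\ref{eq:sum}) is thus
\[
\sum_{a,b}|v_a^{\mathsf T}Mw_b|\le\Bigl(\sum_a|v_a|\Bigr)^{\mathsf T}|M|\Bigl(\sum_b|w_b|\Bigr)\le\Gamma^{2q-1},
\]
by one more application of Lemma \ref{lem:absolute}.\qed

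\section{Building a Speedup from an Invariant Matrix}\label{sec:lower}

Fix an invariant sign matrix $A$ on $V^q\times V^q$ with $\gamma_2(A)=\Gamma$. We turn $A$ into a problem in two stages.

The first stage defines a problem about arrays indexed by $q$-tuples. A dual solution for $\gamma_2(A)$ supplies a bilinear form that a quantum algorithm can estimate, as in \cite{grothendieck}. A primal solution supplies weakly correlated Gaussians, whose signs are hard classically, as in the lower bounds for Forrelation (\cite{bqpph,forrelation,amidi}).

The second stage stores such an array in a string indexed by $V$. As in \cite{symmetries}, each letter carries a label, so that the string can be decoded after relabeling. However, a letter must not reveal the entries of all the tuples that contain its position. We therefore split each entry into $q$ shares, one for each position of its tuple.

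By (\ref{eq:dual}), there are unit vectors $\alpha,\beta$ and a matrix $M$ with $\|M\|\le1$ such that $\alpha^{\mathsf T}(A\circ M)\beta=\Gamma$. Let $B_{ab}=\E_g\alpha_{ga}M_{ga,gb}\beta_{gb}$. Then $B$ is invariant, and for all sign vectors $y,y'$,
\begin{equation}\label{eq:B}
\sum_{a,b}A_{ab}B_{ab}=\Gamma
\qquad\text{and}\qquad
\Bigl|\sum_{a,b}B_{ab}y_ay'_b\Bigr|\le1.
\end{equation}
Let $m=2000$ and $\mathcal I=[m]\times\{0,1\}\times V^q$. The \emph{value} of an array $z\in\{\pm1\}^{\mathcal I}$ is
\[
\Phi(z)=\frac1m\sum_{\ell=1}^m\sum_{a,b}B_{ab}\,z_{\ell,0,a}\,z_{\ell,1,b}.
\]

\begin{definition}[The Problem $f_A$]
A letter $x_i=(\lambda_i,T_i)$ consists of a label $\lambda_i\in V$ and a table $T_i:[q]\times\mathcal I\to\{\pm1\}$. A string $x$ \emph{encodes} the array
\[
z(x)_{\ell,s,a}=\prod_{j=1}^qT_{a_j}\bigl(j,\ell,s,(\lambda_{a_1},\ldots,\lambda_{a_q})\bigr).
\]
Let $f_A(x)=1$ if $\Phi(z(x))\ge1/3$, and $f_A(x)=0$ if $\Phi(z(x))\le-1/3$. Other strings are outside the promise.
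\end{definition}

For fixed $\ell$ and $s$, the entry $z(x)_{\ell,s,a}$ is a function of the letters $x_a$ alone. Hence $z(x\circ g)_{\ell,s,a}=z(x)_{\ell,s,ga}$. Since $B$ is invariant, so is $f_A$.

\begin{algorithm}\label{alg:quantum}
\textsc{CorrelationTest}$_A(x)$
\begin{enumerate}
\item Choose $g\in G$ and $\ell\in[m]$ uniformly, and let $M^g_{ab}=M_{ga,gb}$.
\item Prepare $\frac1{\sqrt2}\bigl(\sum_a\alpha_{ga}\ket{0,a}+\sum_b\beta_{gb}\ket{1,b}\bigr)$.
\item On $\ket{s,a}$, query the $q$ letters $x_a$, apply the phase $z(x)_{\ell,s,a}$, and erase the letters with $q$ further queries.
\item Let $N=\left(\begin{smallmatrix}0&M^g\\(M^g)^{\mathsf T}&0\end{smallmatrix}\right)$. Perform the measurement $\{(I+N)/2,(I-N)/2\}$, and \textsc{Accept} on the first outcome.
\end{enumerate}
\end{algorithm}

The measurement is valid because $\|N\|\le1$. Algorithm \ref{alg:quantum} accepts with probability $(1+\Phi(z(x)))/2$, so $Q(f_A)\le2q$.

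To define the hard inputs, choose unit vectors $u_a,v_b$ with $\langle u_a,v_b\rangle=A_{ab}/\Gamma$. These come from rescaling an optimal factorization and using two extra coordinates to adjust the lengths. For $\epsilon\in\{\pm1\}$, let $\mu_\epsilon$ be the distribution of the signs of
\[
Z_{\ell,0,a}=\langle\zeta_\ell,u_a\rangle+\nu_{\ell,0,a},\qquad
Z_{\ell,1,b}=\epsilon\langle\zeta_\ell,v_b\rangle+\nu_{\ell,1,b}.
\]
Here the $\zeta_\ell$ are standard Gaussian vectors, the $\nu_{\ell,s,a}$ are centered Gaussians of variance $1/2$, and all of them are independent.

The value of the array reveals $\epsilon$, but a few entries do not.

\begin{lemma}\label{lem:value}
For $z\sim\mu_\epsilon$, we have $\epsilon\Phi(z)\ge1/3$ with probability at least $14/15$.
\end{lemma}

\begin{lemma}\label{lem:gaussian}
If an adaptive randomized algorithm reads at most $n$ entries of $z$, then its acceptance probabilities under $\mu_{+1}$ and $\mu_{-1}$ differ by at most $n/\sqrt\Gamma$.
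\end{lemma}

The sharing ensures that an entry stays hidden until every position of its tuple has been queried.

\begin{lemma}\label{lem:sharing}
There is a randomized map from arrays $z$ to strings $x$ with $z(x)=z$ such that any $r$ adaptive queries to $x$ can be simulated exactly by reading at most $2mr^q$ entries of $z$.
\end{lemma}

These three lemmas are proved in Appendix \ref{app:lower}.

\begin{proof}[Theorem \ref{thm:main}, lower bounds]
Let $r=R(f_A)$. Draw $z\sim\mu_\epsilon$, encode it as in Lemma \ref{lem:sharing}, and run an $r$-query algorithm for $f_A$. By Lemma \ref{lem:value}, this identifies $\epsilon$ with probability at least $2/3-1/15=3/5$, for either value of $\epsilon$. The two acceptance probabilities thus differ by at least $1/5$. Lemmas \ref{lem:gaussian} and \ref{lem:sharing} give $2mr^q\ge\sqrt\Gamma/5$, and so
\[
R_G(2q)\ge r\ge\Gamma^{1/(2q)}/20000.
\]

When $q=1$, labels and shares are unnecessary. Let $x_i$ be the list of the $2m$ signs $z_{\ell,s,i}$, written as bits. Step 3 of Algorithm \ref{alg:quantum} then takes a single query: prepare the answer qubit $(\ell,s)$ in the state $\ket-$ and the others in $\ket+$, query, and undo the preparation. A classical query reads $2m$ entries, so the same bound holds for $R_G(1)$.\qed
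\end{proof}

\section{Replacing the Norm by Half-Graphs}\label{sec:stable}

We next relate $\Gamma_k$ to stability. One direction is the classical lower bound for triangular truncation (\cite{triangle}).

\begin{lemma}\label{lem:half}
If $G$ preserves a relation on $k$-tuples containing a half-graph of height $h$, then $\Gamma_k(G)\ge(\ln h-1)/\pi$.
\end{lemma}

For a single matrix, excluding half-graphs does not bound $\gamma_2$, as the incidence matrices of projective planes show. It does once all invariant relations are considered together. Call $E\subseteq V^k\times V^k$ an \emph{equality relation} if $E=\{(a,b):\kappa(a)=\kappa'(b)\}$ for some functions $\kappa,\kappa'$, which need not respect $G$. These are the blocky matrices of \cite{blocky}, and their $0/1$ matrices have $\gamma_2\le1$.

\begin{lemma}\label{lem:equality}
Let $\mathcal G$ be stable. For every $k$ there is an $L$ such that, for each $G\in\mathcal G$, every invariant subset of $V^k\times V^k$ is a Boolean combination of at most $L$ equality relations.
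\end{lemma}

Informally, a sequence of counterexamples would converge to an infinite structure to which the theory of \cite{chl,few-types} applies. In that structure, all the dependence between two tuples is carried by one object, which each tuple determines up to finitely many choices. The two tuples can then be compared by testing these choices for equality. Appendix \ref{app:stable} proves both lemmas.

\begin{proof}[Theorem \ref{thm:stable}]
By Theorem \ref{thm:main}, condition 3 implies 2 and condition 1 implies 3. Clearly 2 implies 1. Lemma \ref{lem:half} shows that 3 implies 4.

Assume 4, and let $L$ be as in Lemma \ref{lem:equality}. An invariant sign matrix is then a signed sum of at most $2^L$ entrywise products. Each product has at most $L$ factors, and each factor is the matrix of an equality relation or of its complement, and so has $\gamma_2\le2$. Hence $\Gamma_k(G)\le4^L$ for all $G\in\mathcal G$, which is 3.\qed
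\end{proof}

\subsection{Two Actions of Intermediate Cost}

Equality relations also give estimates for families that are not stable. In both examples, $q\ge1$ is fixed.

Let $G=\mathrm{GL}_n(\mathbb F_p)$ act on $\mathbb F_p^n$. The orbit of a pair of $k$-tuples is determined by the subspace of $\mathbb F_p^{2k}$ formed by the linear relations among its entries. There are at most $p^{4k^2}$ subspaces. Satisfying all the relations in a given subspace is an equality relation, and the M\"obius function of the subspace lattice has magnitude at most $p^{2k^2}$. M\"obius inversion therefore gives $\Gamma_k\le p^{10k^2}$. On the other hand, there are at least $p$ orbits on pairs, so $\Gamma_1=\Omega(p^{1/6})$ by Lemma \ref{lem:orbits}. As $p$ grows, $R_G(q)=p^{\Theta(1)}$, whatever the dimension.

Now let $G$ be the automorphism group of the complete binary tree of depth $d$, acting on the leaves. The orbit of a tuple is determined by the depths of its pairwise lowest common ancestors, so there are at most $(d+1)^{2k^2}$ orbits on $V^k\times V^k$. Prescribing this depth for $a_i$ and $b_j$ is a difference of two equality relations. Each orbit thus has $\gamma_2\le2^{k^2}$, and $\Gamma_k\le(2d+2)^{2k^2}$. There are $d+1$ orbits on pairs, so Lemma \ref{lem:orbits} applies again, and $R_G(q)=(\log|V|)^{\Theta(1)}$.

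\section{Conclusions}

For every permutation group, the $\gamma_2$ norms of the invariant relations determine the classical cost of a fixed number of quantum queries, up to a polynomial in the cost and a factor of two in the budget. A family of groups keeps this cost bounded at every budget exactly when it is stable.

The main question left is how fast the cost can grow for a stable family. Our proof of Lemma \ref{lem:equality} uses compactness and gives no rate. Does stability imply $\Gamma_k\le2^{\mathrm{poly}(k)}$? If so, every family would allow either unbounded speedups or at most exponential ones.

It would also be interesting to remove the factor of two for $q\ge2$. Finally, our upper bound holds over every alphabet, but the lower bound for $q\ge2$ uses very large letters. Does Theorem \ref{thm:stable} remain true when only binary inputs are allowed?

\newpage\appendix
\section*{Appendix}

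\section{Proof of Lemma \ref{lem:orbits}}\label{app:orbits}

Let $n$ be the number of orbits on $V^q$, and let $n'$ be the power of two with $n/2<n'\le n$. Index a Hadamard matrix of order $n'$ by $n'$ of these orbits. Giving each pair of tuples the entry of its pair of orbits, or $1$ if there is none, produces an invariant sign matrix. The Hadamard matrix is a submatrix of it and has $\gamma_2\ge\sqrt{n'}$ by (\ref{eq:dual}). Hence $n\le2\Gamma^2$.

Let $w_a=|Ga|^{-1/2}$, so that $\|w\|^2=n$. An orbit $\mathcal O$ on $V^q\times V^q$ is a biregular graph between two orbits $X,Y$ on $V^q$. Its $0/1$ matrix $1_{\mathcal O}$ has squared Frobenius norm $|\mathcal O|$ and operator norm $|\mathcal O|/\sqrt{|X||Y|}$. Its trace norm is at least the ratio of these, which is $\sqrt{|X||Y|}$. So $N_{\mathcal O}=1_{\mathcal O}\circ ww^{\mathsf T}$ has trace norm at least $1$.

The trace norm has cotype $2$ (\cite{cotype}). In particular, there is an absolute $c_0>0$ such that any matrices $N_1,\ldots,N_t$ admit signs $\epsilon_i$ with
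\[
\Bigl\|\sum_i\epsilon_iN_i\Bigr\|_{\tr}\ge c_0\Bigl(\sum_i\|N_i\|_{\tr}^2\Bigr)^{1/2}.
\]
Apply this to the $t$ matrices $N_{\mathcal O}$, and let $A=\sum_{\mathcal O}\epsilon_{\mathcal O}1_{\mathcal O}$. This is an invariant sign matrix, so (\ref{eq:dual}) gives
\[
c_0\sqrt t\le\|A\circ ww^{\mathsf T}\|_{\tr}\le n\Gamma\le2\Gamma^3.
\]
Thus $t=O(\Gamma^6)$.\qed

\section{Formal Proofs for Section \ref{sec:lower}}\label{app:lower}

\subsection{Proof of Lemma \ref{lem:value}}

The Gaussians $Z_{\ell,0,a}$ and $Z_{\ell,1,b}$ have variance $3/2$ and correlation $2\epsilon A_{ab}/(3\Gamma)$. The signs of two centered Gaussians with correlation $\theta$ have expected product $\frac2\pi\arcsin\theta$. Since $A_{ab}=\pm1$, the first part of (\ref{eq:B}) gives
\[
\E[\epsilon\Phi(z)]=\frac2\pi\arcsin\Bigl(\frac2{3\Gamma}\Bigr)\sum_{a,b}A_{ab}B_{ab}\ge\frac4{3\pi}>\frac13+0.09.
\]
By the second part, $\Phi(z)$ is the mean of $m$ independent variables in $[-1,1]$. Chebyshev's inequality bounds the probability that $\epsilon\Phi(z)<1/3$ by $1/(0.09^2m)<1/15$.\qed

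\subsection{Proof of Lemma \ref{lem:gaussian}}

By fixing coins and adding queries, we may assume that $n\le|\mathcal I|$ and that the algorithm is deterministic and reads exactly $n$ distinct entries. Let $S$ be the sequence of indices it reads, and let $y=Z_S$ be the underlying Gaussian values. It suffices to bound the statistical distance between the two distributions of $(S,y)$.

For a fixed sequence $S$, let $K_+$ and $K_-$ be the covariance matrices of $Z_S$ for $\epsilon=+1$ and $\epsilon=-1$. The event that the algorithm reads $S$ is determined by $Z_S$. So at every possible outcome $(S,y)$, the two densities are those of the centered Gaussians with covariances $K_+$ and $K_-$.

The independent noise gives $K_\pm\succeq I/2$. Negating the coordinates with $s=1$ turns one matrix into the other, so they have the same determinant. Every entry of $K_+-K_-$ has magnitude at most $2/\Gamma$. Therefore
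\[
K_+\preceq K_-+\frac{2n}\Gamma I\preceq\Bigl(1+\frac{4n}\Gamma\Bigr)K_-,
\]
and hence $K_-^{-1}\preceq(1+4n/\Gamma)K_+^{-1}$. The logarithm of the likelihood ratio is then
\[
\frac12y^{\mathsf T}(K_-^{-1}-K_+^{-1})y\le\frac{2n}\Gamma\,y^{\mathsf T}K_+^{-1}y.
\]

Take $\epsilon=+1$. Let $e_j$ be $y_j$ minus its conditional mean given the earlier coordinates, divided by its conditional standard deviation. Factoring the Gaussian density into conditional densities shows that $y^{\mathsf T}K_+^{-1}y=\sum_je_j^2$. The $j$-th index is determined by the earlier answers, so $e_j$ is a standard Gaussian given the past. Thus $\E[y^{\mathsf T}K_+^{-1}y]=n$, even though $S$ is chosen adaptively.

The Kullback--Leibler divergence is therefore at most $2n^2/\Gamma$. By Pinsker's inequality, the statistical distance is at most $n/\sqrt\Gamma$.\qed

\subsection{Proof of Lemma \ref{lem:sharing}}

Independently for each $(\ell,s,a)\in\mathcal I$, choose $q$ signs uniformly subject to their product being $z_{\ell,s,a}$. Call them the \emph{shares} of this entry. Let $\lambda_i=i$. Let $T_i(j,\ell,s,a)$ be the $j$-th share if $a_j=i$, and $1$ otherwise. Then $z(x)=z$.

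A query to position $i$ reveals the $j$-th share of $(\ell,s,a)$ exactly when $a_j=i$. The simulator generates shares one at a time, as they are revealed. Any $q-1$ shares of an entry are uniform, and are independent of $z$ and of the shares of other entries. So each share except the last to be revealed can be generated by a fresh coin, whatever the order. To generate the last one, the simulator reads $z_{\ell,s,a}$.

An entry is read only if all of $a_1,\ldots,a_q$ have been queried. After $r$ queries there are at most $r^q$ such tuples $a$, and each has $2m$ entries.\qed

\section{Formal Proofs for Section \ref{sec:stable}}\label{app:stable}

\subsection{Proof of Lemma \ref{lem:half}}

The sign matrix of the relation has an $h\times h$ submatrix $A$ with $A_{ij}=1$ exactly when $i\le j$. Let $M_{ij}=1/(j-i+\frac12)$. The numbers $1/(n+\frac12)$ are the Fourier coefficients of $\mathrm i\pi e^{-\mathrm i\theta/2}$ on $(0,2\pi)$. So $M$ is a Toeplitz matrix whose symbol has modulus $\pi$, and $\|M\|\le\pi$. Since $A\circ M=|M|$,
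\[
\|A\circ M\|\ge\frac1h\sum_{i,j}|M_{ij}|\ge\frac1h\sum_{n=0}^{h-1}\frac{h-n}{n+1}\ge\ln h-1.
\]
The lemma now follows from (\ref{eq:dual}).\qed

\subsection{Proof of Lemma \ref{lem:equality}}

We use standard notions from stability theory, as in \cite{pillay}, and the following three results.

\begin{enumerate}
\item[(A)] Let $\mathcal M$ be an infinite ultraproduct of finite structures $\mathcal M_n$ in a countable language. Suppose that for each $j$ there is a finite list of formulas whose non-empty solution sets in every $\mathcal M_n$ are the orbits of $\mathrm{Aut}(\mathcal M_n)$ on $j$-tuples. Then the theory of $\mathcal M$ is supersimple.

(In the terminology of \cite{few-types}, such a structure is strongly quasifinite. By Theorem 2 of that book, the countable model of its theory is Lie coordinatizable. It then has finite rank and type amalgamation, by Sections 2.2 and 5.1 there, which gives supersimplicity; see also \cite{simple}.)
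\item[(B)] An $\omega$-categorical superstable theory is $\omega$-stable (\cite{lachlan}).
\item[(C)] An $\omega$-categorical $\omega$-stable theory is one-based: for all tuples $a,b$, the canonical base of the strong type of $a$ over $b$ is algebraic over $a$ (\cite{chl}; see \cite[Chapter 2]{pillay}).
\end{enumerate}

First note that, for each $j$, the groups in $\mathcal G$ have a bounded number of orbits on $j$-tuples. Indeed, if $X_1,\ldots,X_h$ are distinct orbits, then the invariant relation $\bigcup_{i\le i'}X_i\times X_{i'}$ contains a half-graph of height $h$. Let $t_j$ be a bound on the number of orbits.

Suppose that the lemma fails for $k$. Choose $G_n\in\mathcal G$, acting on $V_n$, with an invariant subset of $V_n^k\times V_n^k$ that is not a Boolean combination of $n$ equality relations. Make $V_n$ into a structure $\mathcal M_n$ with $t_j$ predicates of each arity $j$. These name the orbits of $G_n$, and any spare predicates are empty. Let $\mathcal M$ be a non-principal ultraproduct of the $\mathcal M_n$. Every single pair of tuples is an equality relation, so $|V_n|\to\infty$ and $\mathcal M$ is infinite.

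A formula in $j$ variables defines a union of orbits in each $\mathcal M_n$. There are only $2^{t_j}$ choices for this union, so by {\L}o\'s's theorem the formula is equivalent in $\mathcal M$ to a disjunction of predicates. By the Ryll-Nardzewski theorem, the theory of $\mathcal M$ is $\omega$-categorical. It is also stable, since a formula with arbitrarily large half-graphs in $\mathcal M$ would have each of them in almost all $\mathcal M_n$. A stable supersimple theory is superstable. So (A), (B) and (C) show that the theory is $\omega$-stable and one-based.

We now use a standard rank induction (compare \cite{eberlein}), working in a saturated model with imaginaries. Let $P(x,y)$ be one of the finitely many complete types of a pair of $k$-tuples, and let $(a,b)$ realize it. Define the \emph{rank} of $P$ to be the Morley rank $\RM(a/b)$. By $\omega$-stability, the canonical base of the strong type of $a$ over $b$ is the definable closure of a single imaginary $e$. Then $e$ is algebraic over $b$, the type $\tp(a/e)$ is stationary, and $a$ is independent from $b$ over $e$. By (C), $e$ is also algebraic over $a$.

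Let $\varphi(x,z)$ and $\chi(y,z)$ isolate $\tp(a,e)$ and $\tp(b,e)$, and let
\[
E_P(x,y)\iff\exists z\,\bigl(\varphi(x,z)\wedge\chi(y,z)\bigr).
\]
Clearly $P$ implies $E_P$. We claim that every other complete type implying $E_P$ has smaller rank. Suppose that $(a',b')$ satisfies $E_P$ with witness $e'$. After applying an automorphism, we may assume that $(b',e')=(b,e)$. Then $\tp(a'/e)=\tp(a/e)$, and
\[
\RM(a'/b)=\RM(a'/be)\le\RM(a'/e)=\RM(a/e)=\RM(a/be)=\RM(a/b).
\]
If equality holds, then $a'$ is independent from $b$ over $e$. Stationarity then gives $\tp(a'/be)=\tp(a/be)$, so $(a',b)$ realizes $P$. This proves the claim.

Thus $P$ is obtained from $E_P$ by removing types of smaller rank. By induction, every type, and hence every predicate of arity $2k$, is a Boolean combination of the relations $E_P$. There are at most $t_{2k}$ of these relations. By algebraicity, there is also an $s$ such that each of the formulas $\varphi(x,z)$ and $\chi(y,z)$ has at most $s$ solutions $z$, for every $x$ and $y$. These are finitely many first-order statements, so they hold in almost all $\mathcal M_n$.

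In such an $\mathcal M_n$, fix $P$. List the solutions of $\varphi(a,z)$ as $\kappa_1(a),\ldots,\kappa_s(a)$ and those of $\chi(b,z)$ as $\kappa'_1(b),\ldots,\kappa'_s(b)$, padding the two lists with different dummy values. Then $E_P$ is the union of the $s^2$ equality relations $\kappa_i(a)=\kappa'_{i'}(b)$. So, for infinitely many $n$, every invariant subset of $V_n^k\times V_n^k$ is a Boolean combination of at most $s^2t_{2k}$ equality relations. This contradicts the choice of $G_n$.\qed

\end{document}
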